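\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\renewcommand\P{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\I{{\mathbb I}}
\newcommand\A{{\mathcal A}}
\newcommand\oH{\overline H}
\newcommand\oF{\overline F}

\begin{document}
\title{Tail and local asymptotics for perpetuities\\
without subexponentiality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a necessary and sufficient condition for the modulus of a
convergent perpetuity to have a slowly varying tail, and an exact
asymptotic formula that is valid whenever it has one. Neither moments nor
subexponentiality are assumed, and the coefficients may be signed and
dependent. In the rest of the heavy-tailed case the formula holds along a
set of upper density one. For finite drift we also obtain a local theorem,
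again under a necessary and sufficient condition.

\medskip
60H25, 60G50, 60F10;
perpetuity, slow variation, long-tailed distribution, local asymptotics,
de Haan's class, Wiener--Hopf factorisation

\section{Introduction}

Let $(\xi,\eta)$, $(\xi_1,\eta_1)$, $(\xi_2,\eta_2),\ldots$ be i.i.d.\
pairs of real random variables, and let $S_n$ be the random walk with
increments $\xi_k$ and $S_0=0$. We study the perpetuity
$$
D:=\sum_{k=1}^\infty \eta_ke^{S_k}.
$$
Our only standing assumption is that $S_n\to-\infty$ a.s., the series
converges a.s., and its sum is not a constant. A criterion for convergence
is given by Goldie and Maller \cite{GM}; the mean of $\xi$ may be infinite
or undefined. Put
$$
\zeta:=\xi+\log(1+|\eta|),\qquad M:=\max_{n\ge0}S_n,\qquad
\tau(x):=\inf\{n\ge1:S_n>x\}.
$$
Let $F$ and $H$ be the distributions of $\xi$ and $\zeta$, let $\oF$ and
$\oH$ be their tails, and let $\oH_I(x):=\min(1,\E(\zeta-x)^+)$.
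The other common form of a perpetuity, $\sum\eta_ke^{S_{k-1}}$, is covered
by taking $\eta e^{-\xi}$ for $\eta$, which turns $\zeta$ into
$\log(e^\xi+|\eta|)$.

Our starting point is Theorem 1 of Korshunov \cite{K2016}. It assumes that
$\eta>0$, $\E\xi=-a\in(-\infty,0)$ and $\E\log(1+\eta)<\infty$, and
states that
\begin{equation}\label{known}
\P\{D>e^x\}\sim a^{-1}\oH_I(x)\quad\mbox{as }x\to\infty
\end{equation}
if $H_I$ is subexponential. If $H_I$ is only long-tailed, it gives the
right side as an asymptotic lower bound. Dyszewski \cite{Dy} had obtained
\eqref{known} under an extra moment condition, using a theorem of
Palmowski and Zwart \cite{PZ} on perturbed random walks; see Maulik and
Zwart \cite{MZ} for L\'evy processes. Signed coefficients were later
treated by Korshunov \cite{K2020} under independence and tail comparison
assumptions. All these exact asymptotics require a finite drift and a
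subexponential integrated tail.

We remove both requirements. Relation \eqref{known} is then false in
general, and its right side has to be replaced by
\begin{equation}\label{Psi}
\Psi(x):=\E\sum_{n=0}^{\tau(x)-1}\oH(x-S_n),\qquad x\ge0,
\end{equation}
a function determined by $F$ and $H$ alone. We prove that the tail of
$|D|$ is slowly varying if and only if $\Psi$ is long-tailed, and that then
$\P\{|D|>e^x\}\sim\Psi(x)$. We also find when \eqref{known} can be
differentiated. For a non-arithmetic $\xi$ with finite mean, we give a
necessary and sufficient condition for
\begin{equation}\label{local}
\P\{e^x<|D|\le e^{x+\Delta}\}\sim\frac\Delta a\,\oH(x)
\quad\mbox{for all }\Delta>0,
\end{equation}
and for the same relation with any other function in place of $\oH$.

As in \cite{K2016}, we rely on the fact that at high levels the logarithm
of the recursion $z\mapsto e^\xi(\eta+z)$ moves almost like $S_n$. We do
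not, however, bound it by a random walk with a slightly different drift.
Instead we compare the tails of $D$ and $e^\xi D$, an idea from Goldie's
implicit renewal theory \cite{Goldie}. The comparison is made after a cut
at a high level, which makes the unknown part of the resulting equation
small, and the equation is solved by the Wiener--Hopf factorisation. For
exponential functionals of L\'evy processes, this factorisation has been
used by Pardo, Patie and Savov \cite{PPS} and by Arista and Rivero \cite{AR}.

Section \ref{sec:slow} contains the general tail theorem. Section
\ref{sec:long} applies it to long-tailed and subexponential inputs. Local
asymptotics are the subject of Section \ref{sec:local}, and Section
\ref{sec:ex} shows that they do need a finite drift.

\section{Slowly varying asymptotics}
\label{sec:slow}

A measurable, eventually positive function $\psi$ is {\it long-tailed} if
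$\psi(x+t)\sim\psi(x)$ as $x\to\infty$ for every $t$, that is, if
$\psi(\log x)$ is slowly varying. A distribution is long-tailed if its tail
is. We call $H$ {\it heavy-tailed} if $\E e^{\lambda\zeta}=\infty$ for
all $\lambda>0$. The (upper) density of a set $\mathcal E\subseteq\R$ is
the (upper) limit of ${\rm Leb}(\mathcal E\cap[0,N])/N$ as $N\to\infty$.

Let $D'$ be a copy of $D$ independent of $(\xi,\eta)$, and put
$$
\oH^+(x):=\P\{\zeta>x,\ \eta+D'>0\}.
$$
A superscript $+$ on a function built from $\oH$, as in $\Psi^+$, means
that $\oH$ is replaced by $\oH^+$. If $\eta>0$ then $\oH^+=\oH$.

\begin{Theorem}\label{thm:main}
{\rm(i)} The function $\P\{|D|>x\}$ is slowly varying if and only if
$\Psi$ is long-tailed. In this case, as $x\to\infty$,
\begin{equation}\label{main}
\P\{|D|>e^x\}\sim\Psi(x),\qquad \P\{D>e^x\}=\Psi^+(x)+o(\Psi(x)).
\end{equation}

{\rm(ii)} For every heavy-tailed $H$, relations \eqref{main} hold as
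$x\to\infty$ through a set of upper density one. If $\log\oH(x)=o(x)$,
this set may be chosen to have density one.

{\rm(iii)} If $\E\xi=-a\in(-\infty,0)$, then in both cases, and along the
same $x$,
\begin{equation}\label{main.mean}
\P\{|D|>e^x\}\sim\frac1a\,\E\{(M+\zeta-x)^+;\ M\le x\},
\end{equation}
where $M$ and $\zeta$ are independent.
\end{Theorem}

Formula \eqref{main.mean} describes a first big jump, distributed as
$\zeta$, after which the random walk may climb further by any number of
jumps. Putting $M=0$ in it gives \eqref{known}. The second relation in
\eqref{main} is an equivalence whenever $\Psi=O(\Psi^+)$; it does not give
the order of a right tail which is negligible compared with the left one.

The exceptional set in (ii) cannot be avoided. Let $\xi=-1$, $\eta>0$, and
let $\zeta$ take the values $z_j=2^{3^j}$, $j\ge0$, with probabilities
$cz_j^{-2}$. Then $D>1$, so $e^\xi(\eta+D')>e^\zeta$ and
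$\P\{D>e^{z_j}\}\ge cz_j^{-2}$, whereas $\Psi(z_j)=O(z_j^{-3})$.

We prepare the proof by three lemmas. The letter $C$ denotes constants
which depend only on the distribution of $(\xi,\eta)$. For a measure $G$
and a function $f$ we write $G*f(x)=\int f(x-y)G(dy)$.

Let $\mu$ be the distribution of $M$. Let $G$ be the defective distribution
of the first strict ascending ladder height of $S_n$; its mass is
$p=\P\{M>0\}<1$. Let $-\chi\le0$ be the first weak descending ladder
height and $G_-$ its distribution. Let $V$ be the renewal measure generated
by $\chi$, divided by $1-p$. Thus $V\{0\}\ge1$, $V[0,\infty)=\infty$ and
$V[v,v+1]\le C$. With $I_0$ the unit mass at zero, the classical
identities \cite[Chap.~XII]{Feller} read
\begin{gather}
I_0-F=(I_0-G)*(I_0-G_-),\qquad \mu=(1-p)I_0+G*\mu,\label{WH}\\
\sum_{n\ge0}\P\{\tau(0)>n,\ -S_n\in dv\}=(1-p)V(dv).\label{dual}
\end{gather}
If $\E\xi=-a$ is finite, then $(1-p)\E\chi=a$ and $V[0,t)\sim t/a$. Define
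\begin{equation}\label{R}
R(x):=\int\oH(x+v)V(dv)=\E V[0,\zeta-x).
\end{equation}

This function is finite. Indeed, by \eqref{dual}, $(1-p)R(x)$ is the mean
number of $n\le\tau(0)$ such that $\log(e^{S_n}+|\eta_n|e^{S_n})>x$. The
last sequence tends to $-\infty$, so for large $x$ it ever exceeds $x$ with
a probability $\rho<1$. Since $S_n\le0$ for $n<\tau(0)$, the strong Markov
property bounds the probability of $k$ or more such $n$ by $\rho^k$. So
$R(x)<\infty$ for large $x$. Also $R(x-1)\le R(x)+C$. Hence
$R(-s)\le C(1+s)$ for $s\ge0$, and $R(x)\to0$ as $x\to\infty$. In
particular, $\E\zeta^+<\infty$ whenever $\E\xi$ is finite.

By \eqref{dual}, $G(B)=(1-p)\int F(B+v)V(dv)$ for $B\subseteq(0,\infty)$.
As $\xi\le\zeta$, for $y\ge0$ we get
\begin{equation}\label{G}
G(y,\infty)\le(1-p)R(y),\qquad G(y,y+1]\le C\oF(y)\le C\oH(y).
\end{equation}
Splitting the sum \eqref{Psi} at the ascending ladder epochs gives
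$$
\Psi(x)=\E\{R(x-M);\ M\le x\},\qquad x\ge0.
$$
We shall also use, for $L\ge0$,
\begin{equation}\label{kappa}
\kappa_L(x):=\E\{\oH(x-M);\ M\le x-L\},\qquad m(x):=\mu(x-1,x].
\end{equation}
Put $\kappa(x):=\kappa_0(x)$ for $x\ge0$, and $\Psi(x)=\kappa(x):=1$ for
$x<0$. For an integer $L\ge0$ and $L'\ge L$,
\begin{equation}\label{diff}
0\le\kappa_L(x)-\kappa_{L'}(x)\le\sum_{L\le j<L'}\oH(j)m(x-j).
\end{equation}

\begin{Lemma}\label{l:ladder}
Let $z\ge x$ and $L\ge0$.

{\rm(a)} $\P\{M>x\}\le\Psi(x)$, $\Psi(z)\le C\Psi(x)$ and
$V[0,L]\kappa_L(x)\le\Psi(x-L)$.

{\rm(b)} $\mu(z,z+1]\le C\kappa(x)$. If $\E\zeta^+<\infty$, then
$\kappa(z)\le C\kappa(x)$.

{\rm(c)} There is a measure $U_L$ on $[0,\infty)$, of mass at most
$1/(1-p)$ and with a finite exponential moment, such that for all $x$
$$
m(x)\le U_L(x-1,x]+C\,U_L*\kappa_L(x-1).
$$
\end{Lemma}

\begin{proof}
In (a) and (b) we may assume that $x\ge0$.

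(a) With $\oF$ in place of $\oH$, \eqref{Psi} equals $\P\{M>x\}$. Next,
$\Psi(z)\le\Psi(x)+R(0)\P\{M>x\}$. The last bound follows from
$V[0,L]\oH(y)\le R(y-L)$.

(b) Singling out the ladder step that crosses $x$, we have
$$
\mu(z,z+1]=\frac1{1-p}\int_{[0,x]}\mu(dy)\int\mu(dv)\,
G\bigl((z-y-v,z-y-v+1]\cap(x-y,\infty)\bigr).
$$
By \eqref{G} the integrand is at most $C\oH(x-y)$, which gives the first
bound. It implies that
$$
\kappa(z)\le\kappa(x)+\E\{\oH(z-M);\ x<M\le z\}
\le\kappa(x)+C\kappa(x)\sum_{j\ge0}\oH(j).
$$

(c) Let $G'$ be the restriction of $G$ to $(0,L+1]$, $G''=G-G'$ and
$U_L=\sum_{k\ge0}G'^{*k}$. By \eqref{WH},
$\mu=U_L*((1-p)I_0+G''*\mu)$. By \eqref{G},
$G''*\mu(x-1,x]\le C\kappa_L(x-1)$.
\end{proof}

In the next lemma either $f=\Psi$, or $f=\kappa$ and $\E\zeta^+<\infty$.
Put
$$
f^\circ(x):=\int_0^\infty f(x-s)e^{-s/2}ds.
$$
We say that numbers $w_n>0$ {\it dominate} $f$ along a sequence
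$x_n\to\infty$ if there are positive $\delta_n\to0$ such that, for large $n$,
$$
f(x_n-y)\le w_ne^{\delta_ny}\quad\mbox{for all }y\ge0.
$$
Given such $x_n$ and $w_n$, we use the shift-invariant seminorm
$$
\|g\|:=\sup_{t\in\R}\ \limsup_{n\to\infty}|g(x_n+t)|/w_n.
$$

\begin{Lemma}\label{l:dom}
{\rm(a)} Let $\psi$ be long-tailed. If $f=O(\psi)$, then a fixed multiple
of $\psi(x_n)$ dominates $f$ along every sequence $x_n\to\infty$. Otherwise
there is a sequence along which $4f(x_n)$ dominates $f$ and
$\psi(x_n)=o(f(x_n))$.

{\rm(b)} Let $w_n$ dominate $f$. Then $\|f\|+\|f^\circ\|\le C$. If
$f=\Psi$, then $\|m\|=\|\kappa\|=0$. If $f=\kappa$, then
$\|\kappa\|\le C\|\kappa_L\|$ for all $L$.
\end{Lemma}

\begin{proof}
(a) Redefine $\psi$ as $1$ on a left half-line so that $\psi$ and $1/\psi$
are locally bounded. Potter's bounds \cite[Theorem 1.5.6]{BGT} give
$\delta(x)\to0$ such that $\psi(x-y)\le2\psi(x)e^{\delta(x)y}$ for all
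$y\ge0$ and large $x$. This proves the first claim. For the second, choose
$x_n\le n$ at which $f/\psi$ is at least half of its supremum over
$(-\infty,n]$.

(b) By Lemma \ref{l:ladder}, $f(x_n+t-y)\le Cw_ne^{\delta_n(|t|+y)}$ for
$y\ge0$, which gives the first bound. Since
$1=f(-1)\le w_ne^{\delta_n(x_n+1)}$, we have $e^{-cx_n}=o(w_n)$ for all
$c>0$. As $\kappa_L\le\kappa\le\Psi$, Lemma \ref{l:ladder}(c) and the
reverse Fatou lemma yield
$$
\|m\|\le C\|\kappa_L\|\quad\mbox{for all }L.
$$
If $f=\Psi$, then $\|\kappa_L\|\le C/V[0,L]\to0$ as $L\to\infty$, so
$\|m\|=0$. Both assertions about $\|\kappa\|$ now follow from \eqref{diff}.
\end{proof}

We turn to the perpetuity. Its distribution is continuous, see \cite{AIR}.
Indeed, the heaviest atoms would form a finite set, which the increasing
map $z\mapsto e^\xi(\eta+z)$ must a.s.\ permute and therefore fix
pointwise; then $D$ would be constant. Continuity and tightness imply that
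\begin{equation}\label{omega}
\omega(\delta):=\sup_{b\in\R}\P\{|b+D|<\delta(1+|b|)\}\to0
\quad\mbox{as }\delta\downarrow0.
\end{equation}

To treat $|D|$ and $D$ together, let $\phi(z)$ be either $|z|$ or $z^+$.
Put
$$
\oH^\phi(x):=\P\{\zeta>x,\ \phi(\eta+D')>0\},
$$
which is $\oH$ or $\oH^+$ respectively, and define $R^\phi$, $\Psi^\phi$,
$\kappa_L^\phi$ accordingly. Both $\oH^\phi$ and $\oH-\oH^\phi$ are
non-negative and non-increasing. The variables
$$
Y':=\log\phi(D')\quad\mbox{and}\quad Y:=\xi+\log\phi(\eta+D'),
$$
with values in $[-\infty,\infty)$, have the same tail
$u(x):=\P\{\phi(D)>e^x\}$. For $K\ge1$ let $u_K(x):=u(\max(x,K))$ and
$$
g_K(x):=u_K(x)-F*u_K(x)=u_K(x)-\P\{Y'>K,\ Y'+\xi>x\}.
$$
Then
\begin{equation}\label{g.small}
|g_K|\le u(K),\qquad 0\le g_K(x)\le u(K)\P\{\xi<x-K\}\ \mbox{ for }x\le K.
\end{equation}
Fix $T\in(0,1]$ and write $\A g(x):=T^{-1}\int_x^{x+T}g(y)dy$. Finally, let
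$$
h(x):=\E\min(1,e^{\zeta-x})=\int_0^\infty\oH(x-s)e^{-s}ds.
$$

\begin{Lemma}\label{l:step}
Let $\varepsilon_K:=2u(K)/T+\omega(e^{1-K})$, so that $\varepsilon_K\to0$
as $K\to\infty$. For $x\ge K$,
$$
\oH^\phi(x+K)-\varepsilon_Kh(x)\le\A g_K(x)
\le\oH^\phi(x-K)+\varepsilon_Kh(x).
$$
\end{Lemma}

\begin{proof}
With $\theta(s):=\min(1,s^+/T)$,
$$
\A g_K(x)=\E\{\theta(Y-x);Y'\le K\}
+\E\{\theta(Y-x)-\theta(Y'+\xi-x);Y'>K\}.
$$
The function $z\mapsto\theta(\log z-x)$ takes values in $[0,1]$ and has
Lipschitz constant $e^{-x}/T$ on $[0,\infty)$, while
$|e^Y-e^{Y'+\xi}|\le e^\xi|\eta|\le e^\zeta$. Since $Y'$ and $\zeta$ are
independent, the second expectation is at most $u(K)h(x)/T$ in modulus.

If $Y'\le K$ then $Y\le\zeta+K$, so the first expectation is at most
$\oH^\phi(x-K)$. On the other hand, $Y>x+1$ on the event
$$
\{\zeta>x+K,\ \phi(\eta+D')>0,\ Y'\le K,\ |\eta+D'|\ge e^{1-K}(1+|\eta|)\}.
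$$
Conditioning on $(\xi,\eta)$ shows that its probability is at least
$$
\oH^\phi(x+K)-\oH(x+K)\bigl(u(K)+\omega(e^{1-K})\bigr).
$$
It remains to note that $\oH(x+K)\le h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T=1$ and put $f_K:=(u_K-G*u_K)/(1-p)$. This function is bounded in
modulus by $C\varepsilon_K$ and vanishes at $+\infty$. By \eqref{WH},
$$
u_K=\mu*f_K,\qquad g_K=(1-p)(f_K-G_-*f_K).
$$
Iterating the second equation, we obtain
$\A f_K(x)=\int\A g_K(x+v)V(dv)$ for $x\ge K$; the integral converges
absolutely by Lemma \ref{l:step}. By the same lemma, $\A f_K(x)$ lies
between $R^\phi(x+K)$ and $R^\phi(x-K)$, up to an error of at most
$\varepsilon_K\int_0^\infty R(x-s)e^{-s}ds$.

For $x\ge K$ we insert this into $\A u(x)=\E\A f_K(x-M)$. The event
$M>x-K$ contributes at most $C\varepsilon_K\Psi(x-K)$. On its complement
the errors add up to at most $C\varepsilon_K\Psi^\circ(x)$, because
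$$
\E\{R(x-s-M);M\le x\}\le\Psi(x-s)+R(-s)\P\{M>x-s\}\le C(1+s)\Psi(x-s).
$$
As $u(x+1)\le\A u(x)\le u(x)$, we arrive at
\begin{equation}\label{sand}
u(x+1)\le\Psi^\phi(x-K)+r_K(x),\qquad u(x)\ge\Psi^\phi(x+K)-r_K(x),
\end{equation}
where
$$
r_K(x):=C\varepsilon_K\bigl(\Psi(x-K)+\Psi^\circ(x)\bigr)+R(0)\mu(x-K,x+K].
$$
By Lemma \ref{l:dom}(b), $\|r_K\|\le C\varepsilon_K$ whenever $w_n$
dominate $\Psi$.

Call a sequence $x_n\to\infty$ {\it flat} if some $w_n=O(\Psi(x_n))$
dominate $\Psi$ along it and $\Psi(x_n+t)\sim\Psi(x_n)$ for all $t$. Since
$R^\phi$ and $R-R^\phi$ are non-increasing,
$$
|\Psi^\phi(x)-\Psi^\phi(z)|\le|\Psi(x)-\Psi(z)|+R(0)\mu(x,z],
\qquad0\le x<z.
$$
Along a flat sequence, therefore, $\Psi^\phi(x_n+t)=\Psi^\phi(x_n)+o(w_n)$
for all $t$. Letting $n\to\infty$ and then $K\to\infty$ in \eqref{sand},
we see that \eqref{main} holds along every flat sequence.

(i) If $\Psi$ is long-tailed, every sequence is flat by Lemma
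\ref{l:dom}(a). This proves \eqref{main} and the slow variation.
Conversely, let $\phi(z)=|z|$ and let $u$ be long-tailed. Then \eqref{sand}
shows that $\|\Psi-u\|=0$ whenever $w_n$ dominate $\Psi$ and
$u(x_n)=O(w_n)$. This rules out the second alternative in Lemma
\ref{l:dom}(a) with $\psi=u$, where $\|u\|=0$ and $\|\Psi\|\ge1/4$. So
$\Psi=O(u)$, and the first alternative gives $\Psi\sim u$.

(ii) Let $W(x):=\E R((x-M)^+)$. This function is non-increasing and equals
$R(0)>0$ for $x\le0$. For $x\ge0$ we have $W(x)\ge\oH(x)$ and
\begin{equation}\label{W}
W(x)=\Psi(x)+R(0)\P\{M>x\}.
\end{equation}
In particular, $C^{-1}\Psi\le W\le C\Psi$ on $\R$. Put
$\Lambda(x):=\log(R(0)/W(x))$. As $H$ is heavy-tailed, there are
$N_j\to\infty$ and positive $\delta_j\to0$ with
$\Lambda(N_j)\le\delta_j^2N_j$. If $\log\oH(x)=o(x)$, we may take $N_j=j$.
Let $\mathcal E_j$ be the set of $x\in[0,N_j-\sqrt{N_j}]$ such that
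$$
\Lambda(\min(x+y,N_j))-\Lambda(x-y)\le\delta_jy\quad\mbox{for all }y>0.
$$
By the Hardy--Littlewood weak type inequality, the rest of this interval
has measure at most $C\Lambda(N_j)/\delta_j\le C\delta_jN_j$. So
$\mathcal E:=\bigcup_j\mathcal E_j$ has the required density. If
$x_n\to\infty$ in $\mathcal E$, then $CW(x_n)$ dominates $\Psi$ and
$W(x_n+t)\sim W(x_n)$ for all $t$. By \eqref{W} and $\|m\|=0$, the
sequence is flat.

(iii) By the elementary renewal theorem and \eqref{R}, for every
$\varepsilon>0$ there is $c_\varepsilon$ such that
\begin{equation}\label{R.mean}
|R(y)-a^{-1}\E(\zeta-y)^+|\le\varepsilon\E(\zeta-y)^++c_\varepsilon\oH(y).
\end{equation}
Put $y=x-M$ and integrate over $M\le x$. The last term yields
$c_\varepsilon\kappa(x)$, which is $o(\Psi(x))$ along flat sequences by
Lemma \ref{l:dom}(b).
\end{proof}

For $\phi(z)=|z|$ the perpetuity enters only through \eqref{omega} and the
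equality in law of $|D|$ and $e^\xi|\eta+D'|$, and the same is true below.
So our assertions about $|D|$ also hold for a convergent non-degenerate
series $\sum B_kA_1\cdots A_{k-1}$ with multipliers $A\ne0$ of either sign.
One takes $\xi=\log|A|$ and $\eta=B/A$; continuity of the law is proved in
\cite{AIR}.

\section{Long-tailed and subexponential cases}
\label{sec:long}

We now give a simple sufficient condition for $\Psi$ to be long-tailed.
Recall that a distribution on $[0,\infty)$ with unbounded support is
{\it subexponential} if the tail of its convolution square is equivalent to
twice its own tail.

\begin{Theorem}\label{thm:long}
Let the function $R$ in \eqref{R} be long-tailed. Then so is $\Psi$,
relations \eqref{main} hold, and
$$
\liminf_{x\to\infty}\frac{\P\{|D|>e^x\}}{R(x)}=1.
$$
If $\min(1,R)$ is the tail of a subexponential distribution, then
$$
\P\{|D|>e^x\}\sim R(x),\qquad\P\{D>e^x\}=R^+(x)+o(R(x)).
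$$
If $\E\xi=-a\in(-\infty,0)$ and $H_I$ is long-tailed, then $R\sim\oH_I/a$,
so $R$ is long-tailed and \eqref{main.mean} holds.
\end{Theorem}

This contains both assertions of \cite[Theorem 1]{K2016}. The hypothesis
which gave a lower bound there now gives exact asymptotics, and that lower
bound is always attained. For the maximum of a random walk with infinite
mean, related subexponential asymptotics are due to Denisov, Foss and
Korshunov \cite{DFK2004}.

If $\eta$ is bounded, then $0\le\Psi(x)-\P\{M>x\}\le C\kappa(x)$, so by
Lemma \ref{l:dom}(b) the theorem gives $\P\{|D|>e^x\}\sim\P\{M>x\}$. Thus
the presence of $M$ in \eqref{main.mean} is intrinsic. For example, let
$\eta=1$, $\E\xi=-a$ and, for large $x$,
$$
\oF(x)=\exp\{-x^{3/4}(2+\sin\log x)\}.
$$
Both $H$ and $H_I$ are long-tailed. For $y=e^{2\pi j}$ and large integers
$j$ we have $\P\{M>2y\}\ge\oF(y)^2=\exp\{-4y^{3/4}\}$, while
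$\oH_I(2y)\le\exp\{-4.4y^{3/4}\}$. Hence $\P\{D>e^x\}/\oH_I(x)$ oscillates
between $1/a$ and $\infty$.

We need the following result of Deny \cite{Deny}, see also Lau and Rao
\cite{LR}. Let $G$ be a non-zero finite measure on $(0,\infty)$, and let
$b\ge0$ be a locally integrable solution of $b=G*b$ which is not a.e.\
zero. Then $b(t)$ is a.e.\ equal to $e^{-\beta t}$ times a periodic
function, where $\int e^{\beta y}G(dy)=1$.

\begin{Lemma}\label{l:Deny}
Let $q$ be either $R$ or $\oH$, and let $q$ be long-tailed. Put
$$
\gamma:=\limsup_{y\to\infty}\oH(y)/q(y),\qquad
Q_L(x):=\E\{q(x-M);\ M\le x-L\}.
$$
Then, for all fixed $t\in\R$ and $L\ge0$,
$$
m(x+t)\le C\gamma Q_L(x)+o(Q_0(x))\quad\mbox{as }x\to\infty.
$$
\end{Lemma}

\begin{proof}
Let $x_n\to\infty$; it suffices to prove the bound along a subsequence. The
measures $\nu_n:=\mu(x_n+\cdot)/Q_0(x_n)$ satisfy, for $y\ge0$,
$$
\nu_n(-y-1,-y]\le1/q(y+1),\qquad\nu_n(y,y+1]\le C.
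$$
The first bound follows from the definition of $Q_0$, the second from Lemma
\ref{l:ladder}(b) and $\oH\le q$. So we may assume that $\nu_n$ converges
vaguely and $Q_L(x_n)/Q_0(x_n)\to c$. Take a continuous $\rho$ with
$\I_{[-1,0]}\le\rho\le\I_{(-2,1]}$. The functions
$b_n(t):=\int\rho(s-t)\nu_n(ds)$ converge, locally boundedly, to a
continuous $b$. Since $q$ is long-tailed, $b(-y)\le e^{o(y)}$ as
$y\to\infty$.

By \eqref{WH}, $b_n(t)=\int b_n(t-y)G(dy)$ if $x_n+t>2$. By \eqref{G}, the
part of this integral over $y>N$, where $N\ge3$, is at most
$$
\frac C{Q_0(x_n)}\,\E\{\oH(x_n-M+t-2);\ x_n-M>N-t-1\}.
$$
Given $t$ and $\varepsilon>0$, for large $N$ this does not exceed
$C(\gamma+\varepsilon)Q_L(x_n)/Q_0(x_n)$. Letting $n\to\infty$ and then
$N\to\infty$, we get
$$
0\le b-G*b\le C\gamma c.
$$
Thus $G^{*k}*b$ decreases to a function $b_\infty=G*b_\infty$, and
$b-b_\infty\le C\gamma c/(1-p)$. As $p<1$, a root $\beta$ of
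$\int e^{\beta y}G(dy)=1$ can only be positive. Deny's theorem and the
growth bound on $b$ force $b_\infty=0$ a.e.; for $p=0$ this is trivial. By
continuity $b\le C\gamma c/(1-p)$ everywhere. Since
$m(x_n+t)\le b_n(t)Q_0(x_n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
As $V[0,L]\oH(y)\le R(y-L)\sim R(y)$ for every $L$, we have $\oH=o(R)$.
Lemma \ref{l:Deny} with $q=R$ gives
\begin{equation}\label{m.small}
m(x+t)=o(\Psi(x))\quad\mbox{for every }t.
\end{equation}
For $t>0$ and $L>0$,
$$
|\Psi(x)-\Psi(x+t)|\le\Psi(x)\sup_{y\ge L}\Bigl(1-\frac{R(y+t)}{R(y)}\Bigr)
+R(0)\mu(x-L,x+t].
$$
So $\Psi$ is long-tailed, and Theorem \ref{thm:main} applies.

It remains to compare $\Psi$ with $R$. By monotonicity,
\begin{equation}\label{lower}
\Psi^+(x)\ge\P\{M\le x\}R^+(x),\qquad
(\Psi-\Psi^+)(x)\ge\P\{M\le x\}(R-R^+)(x),
\end{equation}
so $\liminf\Psi/R\ge1$. If $p=0$ then $\Psi=R$. Let $p>0$, and let
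$\widehat G$ be the measure on $(0,\infty)$ with tail
$\min(p,(1-p)R(y))$. By \eqref{G} it has mass $p$, and its tail is not less
than that of $G$. So a variable $\widehat M$ with distribution
$(1-p)\sum_{k\ge0}\widehat G^{*k}$ is stochastically not less than $M$. For
large $L$ and $x\ge0$,
\begin{align*}
(1-p)\E\{R(x-M);M\le x-L\}
&\le\E\,\widehat G\bigl(\max(x-\widehat M,L),\infty\bigr)\\
&=\int_{(L,\infty)}\P\{\widehat M>x-y\}\widehat G(dy)\\
&\le\bigl(1-\widehat G(0,L]\bigr)\P\{\widehat M>x\},
\end{align*}
since the same integral over $(0,\infty)$ equals $\P\{\widehat M>x\}$.
Using \eqref{m.small} and letting $L\to\infty$, we get
$\Psi(x)\le(1+o(1))\P\{\widehat M>x\}$.

Now $\widehat M$ is a geometric sum, with $p/(1-p)$ terms on average, of
heavy-tailed variables whose tail is eventually $(1-p)R/p$. The ratio of
the tail of such a sum to that of one term has lower limit equal to the
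mean number of terms \cite[Theorem 2]{DFK2008}. For subexponential terms
the ratio converges to this mean \cite[Chap.~3]{FKZ}. Thus
$\liminf\Psi/R=1$, and $\Psi\sim R$ in the subexponential case. In that
case \eqref{lower} gives $\Psi^+=R^+ +o(R)$.

Finally, if $H_I$ is long-tailed, then $\oH=o(\oH_I)$, and $R\sim\oH_I/a$
by \eqref{R.mean}.
\end{proof}

\section{Local asymptotics}
\label{sec:local}

Throughout this section $\E\xi=-a\in(-\infty,0)$ and $\xi$ is
non-arithmetic, that is, not concentrated on $d\mathbb Z$ for any $d>0$.
The role of $\Psi$ passes to the functions \eqref{kappa},
$$
\kappa_L(x)=\P\{M\le x-L,\ M+\zeta>x\},
$$
with large $L$.

\begin{Theorem}\label{thm:local}
For a measurable, eventually positive function $\psi$, the following are
equivalent:

{\rm(i)} $\P\{e^x<|D|\le e^{x+\Delta}\}\sim\Delta\psi(x)/a$ as
$x\to\infty$, for every $\Delta>0$;

{\rm(ii)} $\psi$ is long-tailed and
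$\lim_{L\to\infty}\limsup_{x\to\infty}|\kappa_L(x)/\psi(x)-1|=0$.

\noindent
If they hold, then for every $\Delta>0$
\begin{equation}\label{local.plus}
\lim_{L\to\infty}\limsup_{x\to\infty}\frac1{\psi(x)}
\Bigl|\P\{e^x<D\le e^{x+\Delta}\}-\frac\Delta a\kappa_L^+(x)\Bigr|=0.
\end{equation}
\end{Theorem}

Assertion (i) says that the distribution function of $|D|$ belongs to de
Haan's class $\Pi$, see \cite[Chap.~3]{BGT}. So the theorem characterises
such perpetuities in terms of $F$ and $H$. The next result makes the
criterion explicit.

\begin{Theorem}\label{thm:explicit}
Let $\oH(x)>0$ for all $x$.

{\rm(a)} If $H$ is long-tailed, then the assertions of Theorem
\ref{thm:local} hold with $\psi(x)=\kappa_{L(x)}(x)$, where $L(x)$ is any
integer-valued function increasing to infinity slowly enough.

{\rm(b)} Relation \eqref{local} holds if and only if $H$ is long-tailed and
\begin{equation}\label{conv}
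\lim_{L\to\infty}\limsup_{x\to\infty}\frac1{\oH(x)}
\int_L^{x-L}\oF(y)\oH(x-y)dy=0.
\end{equation}
In this case also
$\P\{e^x<D\le e^{x+\Delta}\}=\Delta\oH^+(x)/a+o(\oH(x))$.
\end{Theorem}

A distribution $H$ with $\E\zeta^+<\infty$ is {\it strong subexponential}
exactly when it is long-tailed and \eqref{conv} holds with $\oH$ in place
of $\oF$, see \cite[Chap.~3]{FKZ}. As $\oF\le\oH$, \eqref{local} holds for
all such $H$. This includes Pareto, lognormal and heavy Weibull tails. By
Potter's bounds it also holds for every long-tailed $H$ if
$\E e^{\lambda\xi}<\infty$ for some $\lambda>0$. For the maximum of a
random walk with strong subexponential increments, the analogue of
\eqref{local} is due to Bertoin and Doney \cite{BD} and Asmussen et al.\
\cite{AKKKT}. The results of \cite{Dy,K2016,K2020} on slowly varying tails
imply only that the left side of \eqref{local} is $o(\oH_I(x))$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
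We keep the notation of Lemma \ref{l:step}. Let $\pi$ be the distribution
of $Y$, and put
$$
\ell(s):=(1-p)\P\{\chi\ge s\}\I\{s>0\},\qquad J(x):=\int\ell(y-x)\pi(dy).
$$
By \eqref{WH}, $\mu*g_K=(1-p)(u_K-G_-*u_K)$, that is,
\begin{equation}\label{J}
J(x)=\E g_K(x-M)\quad\mbox{for }x\ge K.
\end{equation}
We have $\int\ell=a$. At $\lambda\ne0$ the Fourier transform of $\ell$
equals $(1-p)(\E e^{i\lambda\chi}-1)/(i\lambda)$. It does not vanish, since
otherwise \eqref{WH} would give $\E e^{-i\lambda\xi}=1$.

Let $L\ge0$ be an integer. We apply $\A$ to \eqref{J} and split the
expectation at $M=x-K-L$. By \eqref{g.small} and Lemma \ref{l:ladder}(b),
the event $M>x-K-L$ contributes at most
$$
Cu(K)\kappa(x-K-L)\Bigl(L+1+\sum_{j\ge0}\P\{\xi<-j\}\Bigr),
$$
and the series converges because $\E|\xi|<\infty$. On the complement we use
Lemma \ref{l:step}. Its error term contributes at most
$C\varepsilon_K\kappa^\circ(x)$, because
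$$
\E\{\oH(x-s-M);M\le x\}\le\kappa(x-s)+\mu(x-s,x]\le C(1+s)\kappa(x-s).
$$
By Lemma \ref{l:ladder}(b), $\kappa(z)+\kappa^\circ(z)\le C\kappa^\circ(x)$
for $z\ge x$. So, for $x\ge K$,
\begin{equation}\label{sand.loc}
\kappa^\phi_{L+2K}(x+K)-r(x)\le\A J(x)\le\kappa^\phi_L(x-K)+r(x),
\end{equation}
where $r(x):=C(L+1)\varepsilon_K\kappa^\circ(x-K-L)$.

First use this with $K=1$, $L=0$ and a fixed $T$ such that $\ell(2T)>0$.
Since $\ell(2T)\pi(z,z+T]\le\A J(z-T)$ and
$\kappa^\circ(z-2)\le e\kappa^\circ(z)$, we obtain
\begin{equation}\label{pi.bound}
\pi(z,z+1]\le C\kappa^\circ(x)\quad\mbox{for }z\ge x\ge2.
\end{equation}
For any $T\in(0,1]$ we can write $\A J(x)=\int\ell_T(y-x)\pi(dy)$, where
$\ell_T(s):=T^{-1}\int_{s-T}^s\ell$ is continuous and vanishes for $s\le0$.
By \eqref{pi.bound}, for $x\ge2$ and integers $N\ge2$,
\begin{equation}\label{ui}
\int_{y>x+N}\ell_T(y-x)\pi(dy)\le C\kappa^\circ(x)\sum_{j\ge N-1}\ell(j).
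\end{equation}

Assume (i) and take $\phi(z)=|z|$, $T=1$. Writing $\pi(x+t,x+t+1]$ as
$\pi(x,x+t+1]-\pi(x,x+t]$ shows that $\psi$ is long-tailed. The measures
$\pi(x+\cdot)/\psi(x)$ converge vaguely to ${\rm Leb}/a$, so \eqref{ui}
gives
$$
\A J(x)=\psi(x)+o\bigl(\psi(x)+\kappa^\circ(x)\bigr).
$$
Suppose that $\kappa\ne O(\psi)$. Along the sequence from Lemma
\ref{l:dom}(a) we have $\|\A J\|=0$. Then Lemma \ref{l:dom}(b) and
\eqref{sand.loc} with $L=0$ give
$$
1/4\le\|\kappa\|\le C\|\kappa_{2K}\|\le C\varepsilon_K,
$$
which is false for large $K$. So $\kappa=O(\psi)$. By Lemma \ref{l:dom},
\begin{equation}\label{circ}
\sup_t\ \limsup_{x\to\infty}\kappa^\circ(x+t)/\psi(x)<\infty,
\end{equation}
and hence $\A J\sim\psi$. Letting $x\to\infty$ and then $K\to\infty$ in the
right inequality of \eqref{sand.loc}, we get $\liminf\kappa_L/\psi\ge1$ for
every $L$. The left inequality with $L=0$ gives
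$\limsup\kappa_{2K}/\psi\le1+O(\varepsilon_K)$. This proves (ii).

Now assume (ii), so that
$$
\gamma_L:=\sup_{L'\ge L}\limsup_{x\to\infty}|\kappa_{L'}(x)/\psi(x)-1|\to0
\quad\mbox{as }L\to\infty.
$$
Since $\kappa_L\le\oH(L)$, the tail $\oH$ is everywhere positive. The bound
$$
\kappa(x)\le\kappa_L(x)+\mu(x-L,x]\le\kappa_L(x)+\kappa_L(x+L)/\oH(2L)
$$
shows that $\kappa=O(\psi)$, so \eqref{circ} holds again. Let $\phi$ be
either of our two functions. We claim that, for all $t$, $T$ and integers $L$,
\begin{equation}\label{claim}
\limsup_{x\to\infty}|\A J(x+t)-\kappa_L^\phi(x)|/\psi(x)\le4\gamma_L.
\end{equation}
Indeed, for $K>|t|$,
$$
\kappa^\phi_{L+2K}(x+t+K)\le\kappa^\phi_{L+K-t}(x)\le\kappa^\phi_L(x+t-K),
$$
because all three are expectations over the event $M\le x+t-K-L$. Consider
the difference of the outer terms, and the difference
$\kappa_L^\phi(x)-\kappa^\phi_{L+K-t}(x)$. Both are non-negative and can
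only increase when $\oH^\phi$ is replaced by $\oH$. So each is at most
$(2\gamma_L+o(1))\psi(x)$. Now \eqref{claim} follows from \eqref{sand.loc}
and \eqref{circ} on letting $K\to\infty$.

Let $x_n\to\infty$. By \eqref{pi.bound} and \eqref{circ}, along a
subsequence $\pi(x_n+\cdot)/\psi(x_n)$ converges vaguely to a measure $\nu$
with $\sup_z\nu(z,z+1]<\infty$. By \eqref{ui},
$$
\A J(x_n+t)/\psi(x_n)\to\int\ell_T(y-t)\nu(dy).
$$
By \eqref{claim}, this limit is a number $c$ which depends on neither $t$
nor $T$, and
$\limsup_n|\kappa_L^\phi(x_n)/\psi(x_n)-c|\le4\gamma_L$. Letting
$T\to0$ gives $\int\ell(y-t)\nu(dy)=c$ for a.e.\ $t$. So the convolution
of $\nu-(c/a){\rm Leb}$ with any compactly supported continuous function is
bounded and orthogonal to all translates of $\ell$. By Wiener's theorem
these translates span a dense subspace of $L^1$, as the Fourier transform
of $\ell$ has no zeros. Hence $\nu=(c/a){\rm Leb}$. The sequence $x_n$ was
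arbitrary, so
$$
\limsup_{x\to\infty}\frac1{\psi(x)}
\Bigl|\pi(x,x+\Delta]-\frac\Delta a\kappa_L^\phi(x)\Bigr|
\le\frac{4\Delta\gamma_L}a.
$$
This gives both (i) and \eqref{local.plus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(a) Put $d_L:=\sum_{j\ge L}\oH(j)>0$. Lemma \ref{l:Deny} with $q=\oH$ and
\eqref{diff} give, for integers $L'\ge L\ge0$,
$$
\kappa_L(x)-\kappa_{L'}(x)\le Cd_L\kappa_{L'}(x)+o(\kappa(x)).
$$
The case $L=0$ shows that $\kappa=O(\kappa_{L'})$. So the last term can be
absorbed, and
$$
1\le\kappa_L(x)/\kappa_{L'}(x)\le1+2Cd_L\quad\mbox{for large }x.
$$
If $L(x)$ grows slowly enough, this remains true with $L'=L(x)$, for each
fixed $L$. As $d_L\to0$, we obtain the double limit in Theorem
\ref{thm:local}(ii). Further, for $t>0$,
$$
\inf_{y\ge L}\frac{\oH(y+t)}{\oH(y)}\le
\frac{\kappa_{L+t}(x+t)}{\kappa_L(x)}\le1.
$$
Letting $x\to\infty$ and then $L\to\infty$ shows that $\psi$ is long-tailed.

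(b) We apply Theorem \ref{thm:local} with $\psi=\oH$. In either direction
$H$ is long-tailed. Moreover,
\begin{equation}\label{lower.loc}
\kappa_L(x)\ge\P\{M\le x-L\}\oH(x).
\end{equation}
So we must show that \eqref{conv} is equivalent to $\alpha_L\to1$, where
$\alpha_L:=\limsup_x\kappa_L(x)/\oH(x)$.

Let $\alpha_L\to1$. Since $\E\chi<\infty$, the renewal theorem provides $d$
such that $\inf_{v\ge0}V[v,v+d)>0$. For $y\ge d$ and some $c>0$ it follows that
$$
\mu(y-d,y]\ge(1-p)G(y-d,y]=(1-p)^2\int V[z-y,z-y+d)F(dz)\ge c\oF(y).
$$
As $\oH(y-d)\le C\oH(y)$, for large $x$ we get
\begin{align*}
\int_{L+d}^{x-L}\oF(y)\oH(x-y)dy&\le C\,\E\{\oH(x-M);\ L<M\le x-L\}\\
&\le C\bigl(\kappa_L(x)-\P\{M\le L\}\oH(x)\bigr),
\end{align*}
and \eqref{conv} follows.

Conversely, \eqref{conv}, \eqref{G} and $\oH(y-2)\le C\oH(y)$ imply that
$$
\sigma_L:=\limsup_{x\to\infty}\frac1{\oH(x)}\int_{(L,x-L]}\oH(x-y)G(dy)\to0
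\quad\mbox{as }L\to\infty.
$$
By \eqref{WH},
\begin{equation}\label{ren}
\kappa_L=(1-p)\oH\,\I_{[L,\infty)}+G*\kappa_L.
\end{equation}
Put $s(x):=\sup_{0\le y\le x}\kappa(y)/\oH(y)$ and fix $N$ with
$p+\sigma_N<1$. In \eqref{ren} with $L=0$, split the convolution at $N$ and
$x-N$. Since $G(x-N,x]=O(\oH(x))$, we get
$$
\kappa(x)/\oH(x)\le O(1)+(p+\sigma_N+o(1))s(x),
$$
so $s(\infty)<\infty$. For general $L$, the function $\kappa_L$ vanishes on
$(-\infty,L)$, and splitting the convolution at $L$ gives
$$
\alpha_L\le1-p+p\alpha_L+s(\infty)\sigma_L.
$$
As $1\le\alpha_L\le s(\infty)$, we conclude that $\alpha_L\to1$.

Finally, \eqref{lower.loc} also holds for the pairs $(\kappa_L^+,\oH^+)$
and $(\kappa_L-\kappa_L^+,\oH-\oH^+)$. Hence
$\limsup|\kappa_L^+-\oH^+|/\oH\le\alpha_L-1$, and the last assertion
follows from \eqref{local.plus}.
\end{proof}

\section{Local probabilities for infinite drift}
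\label{sec:ex}

Theorem \ref{thm:main} needs no moments, and one may ask for a local
theorem of the same generality. No such theorem can be stated in terms of
$F$ and $H$, even for a regularly varying $\oH$.

\begin{Theorem}\label{thm:ex}
There is a pair $(\xi,\eta)$, with $\xi$ absolutely continuous,
$\E\xi=-\infty$ and $\oH(x)\sim x^{-2}/2$, and there are $x_j\to\infty$ and
$c>0$ with the following property. The perpetuities $D$ and $D^*$ generated
by $(\xi,\eta)$ and $(\xi,|\eta|)$, which have the same $F$ and $H$, satisfy
$$
\P\{e^{x_j-1}<D\le e^{x_j+1}\}\ge cx_j^{-7/3},\qquad
\P\{e^{x_j-1}<D^*\le e^{x_j+1}\}=O(x_j^{-8/3})
$$
for large $j$.
\end{Theorem}

\begin{proof}
Let $\P\{\xi>t\}=t^{-2}/2$ and $\P\{\xi<-t\}=t^{-1/3}/2$ for $t\ge1$. Let
$D^0$ be the perpetuity generated by $\xi$ and $\eta^0:=\max(1,e^{-\xi})$.
It converges because $\E\log(\eta^0e^\xi)=\E\xi^+<\infty$.

We have $V[0,t]\le C/\P\{\chi>t\}\le C/\P\{\xi<-t\}\le Ct^{1/3}$ for
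$t\ge1$. So for $D^0$ we get $R(x)=O(x^{-5/3})$. By \eqref{G} the geometric
sum $M$ also has a tail of order $O(x^{-5/3})$. Since
$\Psi(x)\le R(x/2)+R(0)\P\{M>x/2\}$, the upper bound in \eqref{sand} gives
$\P\{D^0>e^x\}=O(x^{-5/3})$. By the pigeonhole principle there are
$x_j\ge1$ with $x_{j+1}\ge2x_j$ and
$$
\P\{|\log D^0-x_j|\le2\}=O(x_j^{-8/3}).
$$

Put $\eta:=e^{x_j-\xi}-1$ if $2x_j<\xi\le3x_j$, and $\eta:=\eta^0$ if
there is no such $j$. Then $\eta^0/2\le|\eta|\le\eta^0$. So
$\oH(x)\sim x^{-2}/2$ and $D^0/2\le D^*\le D^0$, which gives the bound for
$D^*$.

The event $\{2x_j<\xi_1\le3x_j,\ \xi_2<-3x_j\}$ has probability of order
$x_j^{-7/3}$. On this event $S_2<0$ and
$$
D=(e^{x_j}-e^{\xi_1})+e^{\xi_1}+e^{S_2}D''=e^{x_j}+e^{S_2}D'',
$$
where $D''$ is a copy of $D$ independent of the event. This gives the bound
for $D$.
\end{proof}

The example relies on cancellation. We leave open the local asymptotics for
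positive $\eta$ and infinite drift.

\end{document}
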